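\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newcommand{\osp}{\mathfrak{osp}}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\ok}{\mathfrak{o}}
\newcommand{\spk}{\mathfrak{sp}}
\newcommand{\Sk}{\mathfrak{S}}
\newcommand{\mk}{\mathfrak{m}}
\newcommand{\Mc}{\mathcal{M}}
\newcommand{\Tc}{\mathcal{T}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\e}{\varepsilon}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\str}{str}
\DeclareMathOperator{\Pf}{Pf}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title[The Amitsur-Levitzki theorem with an involution]{The other half of the Amitsur-Levitzki theorem: minimal identities for matrices with involution and for $\osp(1,2n)$}
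\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that, in characteristic zero, the least degree of a $*$-polynomial identity of $n\times n$ matrices is asymptotic to $2n$, for both the transpose and the symplectic involution. For the transpose it is exactly $2n-3$ when $n\geq4$ is even, and it is $2n-3$ or $2n-2$ when $n\geq 3$ is odd. We also show that the standard super identity of $\osp(1,2n)$ has minimal degree up to three units, and that Samoilov's conjecture on $\gl(p,q)$ holds asymptotically when $q=o(p)$.
\end{abstract}

\maketitle

\section{Introduction}

The Amitsur-Levitzki theorem \cite{AL} has two halves.

\medskip
{\bf\em Theorem:} The standard polynomial $I_{2n}=\sum_{\sigma\in\Sk_{2n}}\operatorname{sgn}(\sigma)x_{\sigma(1)}\cdots x_{\sigma(2n)}$ vanishes on the matrix algebra $M_n$, and no nonzero polynomial of smaller degree does.
\medskip

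The first half has been extended to the other classical series. Kostant \cite{Ko} for $n$ even, and Rowen \cite{Row} in general, showed that $I_{2n-2}$ vanishes on $\ok(n)$. Gi\'e, Pinczon and Ushirobira \cite{GPU} proved that $\osp(1,2n)$ satisfies the standard super identity of degree $4n+2$, and asked how it fits in the theory of PI-algebras. For $\gl(p,q)$ with $p\geq q$, Samoilov \cite{Sa} found an identity of degree $2(pq+p+q)-q$ and conjectured that this degree is minimal.

The second half is easy for $M_n$, since a staircase of matrix units isolates any given monomial. This fails in the presence of a bilinear form, because the adjoints of the matrix units open other paths. The resulting problem, studied by Giambruno \cite{Gi} and surveyed in \cite{Va}, is to find the least degree of a nonzero polynomial in $x_1,x_1^*,x_2,x_2^*,\dots$ that vanishes on $M_n$. We denote it by $d_t(n)$ for the transpose and by $d_s(n)$, $n$ even, for the symplectic involution.

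Giambruno proved the lower bound $n+1$ for $n>2$. The later general lower bounds known to us only improve the additive constant (see \cite{DG}). D'Amour and Racine \cite{DR1,DR2} treated $n<5$, identities of symmetric matrices are studied in \cite{MR}, and Hill \cite{Hi} constructed identities of degree $2n-3$ for $n$ even. The upper and lower bounds were thus a factor of two apart. Our main result removes this factor.

\medskip
{\bf THEOREM:} Over a field of characteristic zero:
\begin{enumerate}
\item $2n-3\leq d_t(n)\leq 2n-2$ for all $n\geq2$, and $d_t(n)=2n-3$ for even $n\geq4$;
\item $d_s(n)=2n-o(n)$ as $n\to\infty$.
\end{enumerate}
\medskip

Amitsur \cite{Am} proved that a semiprime algebra with a $*$-identity of degree $d$ satisfies $I_{2d}$. Our theorem replaces $2d$ by the asymptotically optimal $d+o(d)$ (Corollary \ref{cor}). For the classical Lie algebras and superalgebras in their defining representations, we obtain the following least degrees, taken over all identities, standard or not.
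\[
\begin{array}{l|l}
\ok(2n),\ n\geq2 & 4n-3\\
\ok(2n+1) & 4n-1\text{ or }4n\\
\spk(2n) & 4n-o(n)\\
\osp(1,2n) & \text{between }4n-1\text{ and }4n+2\\
\gl(p,q),\ p\geq q & \text{between }D-q(q+1)\text{ and }D=2(pq+p+q)-q
\end{array}
\]

We regard an identity as a function on perfect matchings that is supported on Hamiltonian cycles. For the transpose and for the superalgebras, we orient the matchings and use the fact that all long cycles have the same sign. This use of the sign goes back to Razmyslov's work on the Nagata-Higman theorem \cite{Ra}.

For the symplectic involution that argument only gives $d_s(n)\geq n$, and most of the paper is devoted to a different one. A sequence of identities of too small a degree yields a translation invariant state on the group of signed permutations of $\ZZ$. We determine enough of the large scale behaviour of such a state to reach a contradiction. Our averaged reversals are modelled on the averaged transpositions of Olshanski and Okounkov \cite{Ok}, and our reduction moves are those of sorting by reversals \cite{HP}.

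\section{Notations}

\subsection{Identities}
An identity of degree $d$ yields a multilinear one of degree at most $d$, and multilinear identities are unaffected by extension of scalars. So we work over $\CC$ with multilinear polynomials. A \emph{word} of degree $d$ is a product of $x_1,\dots,x_d$ in some order, in which each letter may carry a star.

Let $V$ be a superspace. We evaluate words on homogeneous elements of $\End(V)$ with the Koszul sign, as in \cite{GPU}. If $V$ has dimension $(m,2n)$ and carries an even nondegenerate supersymmetric form, then $*$ is the adjoint, and we speak of \emph{$*$-identities of type $(m,2n)$}. Type $(m,0)$ is $M_m$ with the transpose, and type $(0,2n)$ is $M_{2n}$ with the symplectic involution. The substitution $x_i\mapsto x_i-x_i^*$ turns a nonzero identity of $\osp(m,2n)$ into a nonzero $*$-identity of the same degree.

\subsection{Matchings (see \cite[VII.2]{Ma})}
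Put $N=d+1$ and give each of the letters $x_0,\dots,x_d$ a left and a right end, which the star exchanges. Let $\Mc_N$ be the set of perfect matchings of these $2N$ ends. A word $w$ defines the matching $\pi(w)$ that joins neighbouring ends in the cyclic word $x_0w$. This identifies the words with the \emph{Hamiltonian} matchings, those that form a single cycle together with the letters. A polynomial $f$ thus becomes a function on $\Mc_N$, equal to zero on the other matchings.

As an $\Sk_{2N}$-module, $\CC[\Mc_N]=\bigoplus_{\lambda\vdash N}S^{2\lambda}$. We write $f=\sum f_\lambda$ accordingly.

\begin{prop}\label{sft}
The polynomial $f$ is a $*$-identity of type $(m,2n)$ if and only if $f_\lambda=0$ whenever $\lambda_{m+1}\leq n$.
\end{prop}

\begin{proof}
Identify $\End(V)$ with $V\otimes V$, so that $*$ is the flip. Contraction along $\pi(w)$ is then $\str(x_0w)$, and the supertrace form is nondegenerate. By the second fundamental theorem of invariant theory, the kernel of the contraction map $\CC[\Mc_N]\to(V^{\otimes2N})^*$ is the sum of the $S^{2\lambda}$ with $\lambda_{m+1}>n$. This is classical if $mn=0$; see \cite{LZ} for the general case.
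\end{proof}

The union of two matchings consists of cycles of lengths $2\nu_1,2\nu_2,\dots$. The partition $\nu$ is their \emph{type}, and we put $\|\nu\|=\sum(\nu_i-1)$. Parts equal to $1$ may be omitted. The projection onto $S^{2\lambda}$ has matrix entries $\omega_\lambda(\nu)\dim S^{2\lambda}/|\Mc_N|$, where $\omega_\lambda$ is the spherical function. Averaging over the matchings of relative type $\nu$ acts on $S^{2\lambda}$ as the scalar $\omega_\lambda(\nu)$. One has $\omega_{(N)}=1$ and $\omega_{(1^N)}(\nu)=(-1/2)^{\|\nu\|}$. If $\nu(\pi)$ is the type of $\pi$ relative to a fixed matching, then
\begin{equation}\label{gen}
\sum_{N\geq0}\frac{z^N}{2^NN!}\sum_{\pi\in\Mc_N}\prod_i u_{\nu_i(\pi)}=\exp\sum_{k\geq1}\frac{u_kz^k}{2k}.
\end{equation}

\subsection{The Thoma simplex}
Consider nonincreasing nonnegative sequences $\alpha,\beta$ such that $\gamma=1-\sum\alpha_i-\sum\beta_i\geq0$. Under coordinatewise convergence these pairs form a compact space. It is homeomorphic to the space $\Tc$ of probability measures
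\[
\mk=\sum_i\alpha_i\delta_{\alpha_i}+\sum_i\beta_i\delta_{-\beta_i/2}+\gamma\delta_0 .
\]
Such a measure is supported in $[-1/2,1]$, and an atom at $-t<0$ has mass at least $2t$.

For a probability measure $\mk$ on $[-1,1]$, put $p_k(\mk)=\int t^{k-1}d\mk$ and $p_\nu=\prod p_{\nu_i}$. For $\lambda\vdash N$, define $\mk_\lambda\in\Tc$ by $\alpha_i=(\lambda_i-i+\frac12)_+/N$ and $\beta_i=(\lambda'_i-i+\frac12)_+/N$. We shall use the asymptotic formula of Kerov, Okounkov and Olshanski \cite{KOO}, with Jack parameter $\theta=1/2$: for fixed $\nu$,
\begin{equation}\label{koo}
\max_{\lambda\vdash N}|\omega_\lambda(\nu)-p_\nu(\mk_\lambda)|\longrightarrow0\qquad(N\to\infty).
\end{equation}

\section{The transpose involution and the Lie superalgebras}

\begin{thm}\label{low}
\begin{enumerate}
\item Put $A=m+1$ and $B=2n+2$. A nonzero $*$-identity of type $(m,2n)$ has degree at least $AB-\min(A,B)^2-1$.
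\item For $p\geq q$, a nonzero identity of $\gl(p,q)$ has degree at least $2(p+1)(q+1)-(q+1)^2-1$.
\end{enumerate}
\end{thm}

\begin{proof}
(1) Let $f$ be such an identity, of degree $N-1$. After exchanging some $x_i$ with $x_i^*$, we may assume that $f$ contains a word without stars. Let $F$ be the restriction of $f$ to the matchings that join left ends to right ends. These matchings form a copy of $\Sk_N$, and $F$ is a nonzero function supported on the $N$-cycles.

Write $F=\sum F_\mu$ according to $\CC[\Sk_N]=\bigoplus S^\mu\otimes S^\mu$, and choose $\mu$ with $F_\mu\neq0$. Restriction commutes with $\Sk_N\times\Sk_N$. Hence, by Proposition \ref{sft}, the Littlewood-Richardson coefficient $c^{2\lambda}_{\mu\mu}$ is nonzero for some $\lambda$ with $2\lambda_A\geq B$. The Weyl inequalities $2\lambda_{i+j-1}\leq\mu_i+\mu_j$ (see \cite{Fu}) give
\[
\mu_i+\mu_{A+1-i}\geq B\qquad(1\leq i\leq A).
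\]
So $|\mu\cap R|\geq AB/2$, where $R$ is the rectangle with $A$ rows and $B$ columns.

Multiplication by the sign character sends $F$ to $\pm F$, and it exchanges the components indexed by $\mu$ and $\mu'$. Thus $F_{\mu'}\neq0$, and therefore $|\mu\cap R'|\geq AB/2$ for the transposed rectangle $R'$. We conclude that
\[
N\geq|\mu\cap R|+|\mu\cap R'|-|R\cap R'|\geq AB-\min(A,B)^2 .
\]

(2) Here the identity is itself a function $F$ on the $N$-cycles, and it acts as zero on $V^{\otimes N}$. By the hook theorem \cite{BeR}, $F_\mu\neq0$ implies that $\mu$ contains the rectangle $R$ with $p+1$ rows and $q+1$ columns. As above, $\mu$ also contains $R'$, so $N\geq|R\cup R'|$.
\end{proof}

The bound in (1) is $2m-3$ for type $(m,0)$, $4n-1$ for type $(1,2n)$, and $2n$ for type $(0,2n)$. In view of the Kostant-Rowen identity, part (1) of the main theorem now follows from the next proposition. We claim no novelty for the existence of such an identity (see \cite{Hi}). We include a short proof, which uses Grassmann variables as in \cite{Ros}.

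\begin{prop}\label{hill}
For $k\geq2$, $\ok(2k)$ satisfies a nonzero identity of degree $4k-3$.
\end{prop}

\begin{proof}
Let $y,z,Z_1,\dots,Z_{4k-4}$ be skew-symmetric matrices of size $2k$, and let $\theta,\theta',\zeta_1,\dots,\zeta_{4k-4}$ be Grassmann generators. Put $X=\sum\zeta_iZ_i$, $x=X^2$ and $e=\theta'\theta$. The matrix $x$ is skew-symmetric, and $\Tr x^i=0$ for $i\geq1$ because $X$ is odd. With scalar variables $a,b$, set
\[
W=\begin{pmatrix}x&\theta X+ay\\ \theta'X+bz&-x\end{pmatrix},\qquad J=\begin{pmatrix}0&1\\-1&0\end{pmatrix}.
\]
Then $JW$ is skew-symmetric with commuting entries, so
\begin{equation}\label{pf}
\exp\Big(-\sum_{i\geq1}\frac{t^i\Tr W^i}{2i}\Big)=\frac{\Pf(J-tJW)}{\Pf J}
\end{equation}
has degree at most $2k$ in $t$.

Let $W_0$ be the value of $W$ at $a=b=0$. Since $W_0^2=\operatorname{diag}(x^2+ex,x^2-ex)$, the diagonal blocks of $W_0^i$ are
\[
P_i=x^i+\lfloor i/2\rfloor e\,x^{i-1},\qquad Q_i=(-x)^i+\lfloor i/2\rfloor e\,(-x)^{i-1},
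\]
and the other two blocks vanish for even $i$. In particular $\Tr W_0^i=0$ for $i\geq1$. The coefficient of $ab\,t^{2k+1}$ in \eqref{pf} therefore gives
\[
\sum_{i+j=2k-1}\Big(\tfrac14\Tr\big((W_0^i)_{21}y\big)\Tr\big((W_0^j)_{12}z\big)-\tfrac12\Tr(P_iyQ_jz)\Big)=0 .
\]
The products of two traces vanish, as one of $i,j$ is even. Taking the coefficient of $e$, we get $\Tr(Hz)=0$, where
\[
H=(k-1)\sum_{\substack{i+j=2k-2\\ i\text{ even}}}x^iyx^j-k\sum_{\substack{i+j=2k-2\\ i\text{ odd}}}x^iyx^j .
\]
Since $H$ is skew-symmetric, $H=0$. Its coefficient of $\zeta_1\cdots\zeta_{4k-4}$ is the required identity.
\end{proof}

\section{From symplectic identities to invariant states}

A \emph{window of size $L$} in a polynomial $f$ is a set of $L-1$ consecutive positions containing neither the first nor the last one. Write $f=\sum u\,f_{u,v}\,v$, where $u$ and $v$ are the monomials that precede and follow the window. We call the $f_{u,v}$ the \emph{window polynomials}. The next lemma is one step of the staircase argument.

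\begin{lem}\label{window}
Let $f$ be a $*$-identity of type $(0,2n)$ and degree $d$, and let $1\leq k<n$. Suppose that some window polynomial of size $L$ is not a $*$-identity of type $(0,2k)$. Then there is a nonzero $*$-identity of type $(0,2n-2k)$ and degree $d-L$.
\end{lem}

\begin{proof}
Call this window polynomial $f_{u,v}$. We may assume that $u=u'x_a$ and $v=x_bv'$. Write $V=V_1\perp V_2$ with $\dim V_1=2k$. Give the letters of $f_{u,v}$ values in $\End(V_1)$ such that $\varphi_1(f_{u,v}e_1)\neq0$ for some $e_1\in V_1$ and $\varphi_1\in V_1^*$. Take arbitrary $e_2\in V_2$ and $\varphi_2\in V_2^*$, put $x_a=e_2\otimes\varphi_1$ and $x_b=e_1\otimes\varphi_2$, and give the other letters arbitrary values in $\End(V_2)$.

A word contributes to the $\End(V_2)$-block of $f$ only if it has a factor $x_awx_b$ or $(x_awx_b)^*$, where $w$ consists of exactly the letters of $f_{u,v}$. This factor equals $\varphi_1(we_1)y$ or $\varphi_1(we_1)y^*$, with $y=e_2\otimes\varphi_2$. Such $y$ span $\End(V_2)$, so we obtain a $*$-identity of $\End(V_2)$ of degree $d-L$. Its coefficient of $u'yv'$ is not zero.
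\end{proof}

Let $G$ be the group of finitely supported signed permutations of the segments $[i,i+1]$, $i\in\ZZ$, where a sign turns a segment over. Its subgroup $B_d$ supported in $[0,d]$ acts simply transitively on the words of degree $d$, by moving and starring the letters according to their positions. The type of the pair $\pi(w),\pi(gw)$ depends only on $g$, and we denote it by $\nu(g)$. For $\lambda\vdash L$ put
\[
c_\lambda=\frac{\dim S^{2\lambda}}{|\Mc_L|}\sum_{g\in B_{L-1}}\omega_\lambda(\nu(g))\,g .
\]
With the words taken as an orthonormal basis, $\langle h,c_\lambda h\rangle=\|h_\lambda\|^2$ for every $h$ of degree $L-1$. So the $c_\lambda$ are positive, and their sum is $1$.

A \emph{state} is a positive definite function $\phi$ on $G$ with $\phi(1)=1$. We write $\phi(g)=\langle\Omega,g\Omega\rangle$, where $\Omega$ is a cyclic vector of a unitary representation. If $\phi$ is translation invariant, the unit translation is implemented by a unitary $U$ that fixes $\Omega$. We then call $\phi$ \emph{ergodic} if $U$ fixes only the multiples of $\Omega$. Any two elements of $G$ commute once one of them is translated far enough, so the extreme invariant states are ergodic \cite[Theorem 4.3.17]{BrR}.

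\begin{prop}\label{state}
If $\liminf d_s(2n)/n<4$, then there are $r>1/4$ and an ergodic state $\phi$ such that $\phi(c_\lambda)=0$ whenever $\lambda_1\leq r|\lambda|$.
\end{prop}

\begin{proof}
For some $r>1/4$ there are nonzero identities of type $(0,2n)$ and degree $d$ with $n-rd$ arbitrarily large. Apply Lemma \ref{window} with $k=\lfloor rL\rfloor$ for as long as some window allows it. The quantity $n-rd$ does not decrease, so $k<n$ at each step. We end with nonzero identities $f$ whose degrees $d$ are unbounded, since $d\geq2n$ by Theorem \ref{low}. By Proposition \ref{sft}, all their window polynomials $h$ of size $L$ satisfy $h_\lambda=0$ for $\lambda_1\leq rL$.

Extend $g\mapsto\langle f,gf\rangle/\|f\|^2$ by zero from $B_d$ to $G$. This is a state. For $\lambda_1\leq r|\lambda|$, it vanishes on every translate of $c_\lambda$ supported in $[1,d-1]$. Average it over the translations by $0,\dots,d-1$ and take a limit point as $d\to\infty$. We obtain an invariant state with the required vanishing. Since $c_\lambda\geq0$, such states form a closed face of the compact convex set of invariant states. Take an extreme point of this face.
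\end{proof}

For any state $\phi$, let $\Lambda_\phi$ be a limit point, as $L\to\infty$, of the probability measures $\sum_{\lambda\vdash L}\phi(c_\lambda)\delta_{\mk_\lambda}$ on $\Tc$. Let $M_{\nu,L}$ be the number of matchings in $\Mc_L$ of type $\nu$ relative to a given one. By Section 2.2 and \eqref{koo},
\begin{equation}\label{mom}
\frac1{M_{\nu,L}}\sum_{\substack{g\in B_{L-1}\\ \nu(g)=\nu}}\phi(g)=\sum_{\lambda\vdash L}\omega_\lambda(\nu)\phi(c_\lambda)\longrightarrow\int p_\nu\,d\Lambda_\phi
\end{equation}
along the chosen subsequence. We shall need the measure $\Lambda_1$ of the constant state $1$.

\begin{lem}\label{corners}
The support of $\Lambda_1$ contains $\delta_1$ and $\delta_{-1/2}$.
\end{lem}

\begin{proof}
Let $\phi=1$ and let $h$ be the indicator function of the $2^{L-1}(L-1)!$ Hamiltonian matchings. Then $\phi(c_\lambda)=\|h_\lambda\|^2/\|h\|^2$. Pairing $h$ with the constant function gives $\phi(c_{(L)})\geq1/(2L)$. Let $c(\pi)$ be the number of cycles that $\pi$ forms with the letters. The function $(-2)^{c(\pi)}$ lies in the component $(1^L)$, and its squared norm is $2^L(L+1)!$ by \eqref{gen}. Pairing $h$ with it gives $\phi(c_{(1^L)})\geq2/(L(L+1))$.

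For $\phi=1$ the left side of \eqref{mom} does not depend on $L$, so it equals $\int p_\nu d\Lambda_1$. Insert this in the definition of $c_\lambda$. Then apply \eqref{gen} with $u_k=p_k$ and with $u_k=(-1/2)^{k-1}p_k$. Since $2^LL!\leq2L|\Mc_L|$ and $\dim S^{(2^L)}\leq4^L$, we get
\begin{align*}
\phi(c_{(L)})&\leq2L\int[z^L]\Big(e^{\gamma z/2}\prod_i\frac{1+\beta_iz/2}{(1-\alpha_iz)^{1/2}}\Big)d\Lambda_1,\\
\phi(c_{(1^L)})&\leq2L\,4^L\int[z^L]\Big(e^{\gamma z/2}\prod_i\frac{1+\alpha_iz/2}{(1-\beta_iz/4)^2}\Big)d\Lambda_1 .
\end{align*}
If $\alpha_1$, respectively $\beta_1$, were bounded away from $1$ on the support, the first, respectively the second, right side would decay exponentially. So both attain the value $1$ on this compact set.
\end{proof}

\section{Ergodic states at large scales}

In this section $\phi$ is any ergodic state. Our aim is the following dichotomy.

\begin{thm}\label{dich}
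At least one of the following holds.
\begin{enumerate}
\item $\int p_\nu\,d\Lambda_\phi=0$ whenever $\|\nu\|$ is odd.
\item There is a probability measure $\eta$ on $[-1,1]$ such that $\int p_\nu\,d\Lambda_\phi=p_\nu(\eta)\int p_\nu\,d\Lambda_1$ for all $\nu$.
\end{enumerate}
\end{thm}

\subsection{Averaged reversals}
Let $R_{p,q}\in G$ be the reflection of the interval $[p,q]$. Define the self-adjoint contractions
\[
A_p^+(\ell)=\frac1\ell\sum_{a=1}^\ell R_{p,p+a},\qquad A_p^-(\ell)=\frac1\ell\sum_{a=1}^\ell R_{p-a,p}.
\]

\begin{lem}\label{conv}
As $\ell\to\infty$, the vectors $A_0^\pm(\ell)\Omega$ converge in norm. Their limits $\xi^\pm$ have the same norm.
\end{lem}

\begin{proof}
For $j\geq0$ and $x\in\ZZ$, let $T_{j,x}\in G$ carry $[x,x+j]$ to $[0,j]$ and keep the other segments in order. Put $\rho_j(x)=\phi(T_{j,x})$ and $\psi_j(x)=\phi(R_{0,j}T_{j,x})$. By invariance,
\[
(\rho_j\pm\psi_j)(x-y)=\langle T_{j,y}\Omega,(1\pm R_{0,j})T_{j,x}\Omega\rangle .
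\]
So $\rho_j\pm\psi_j$ are positive definite on $\ZZ$. Hence $\rho_j$ and $\psi_j$ are the Fourier transforms of a probability measure $\sigma_j$ and a real measure $\tau_j$ on the circle, with $|\tau_j|\leq\sigma_j$. Put $b(j)=\tau_j(\{0\})$, which is the Ces\`aro mean of $\psi_j$.

Let $M,M'$ denote powers of $2$, and let $K_M(x)=(M-|x|)_+/M^2$. The Fourier transform $\widehat K_M$ is nonnegative, and $\widehat K_{2M}(\theta)=\widehat K_M(\theta)\cos^2(M\theta/2)$. So $\widehat K_M$ decreases to the indicator function of $\{0\}$. Therefore
\[
\Gamma(M',M)=\sum_{j,x\in\ZZ}K_{M'}(j)K_M(x)\operatorname{Re}\rho_{|j|}(|x|)=\sum_jK_{M'}(j)\int\widehat K_M\,d\sigma_{|j|}
\]
is nonincreasing in $M$. It is also symmetric, because $T_{j,x}^{-1}=T_{x,j}$ for $j,x\geq0$. It follows that $\e_M=\Gamma(M,M)-\inf\Gamma$ tends to $0$.

Put $e_M(j)=\int_{\theta\neq0}\widehat K_M\,d\sigma_j$. For $M'\geq M$ we have
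\[
\sum_jK_{M'}(j)e_M(|j|)=\Gamma(M',M)-\Gamma(M',\infty)\leq\e_M .
\]
Choosing $2\ell'\leq M'<4\ell'$ gives
\begin{equation}\label{small}
\sum_{|j|\leq\ell'}e_M(|j|)\leq8\ell'\e_M\qquad(\ell'\geq M).
\end{equation}
Moreover $|K_M*\psi_j-b(j)|\leq e_M(j)$ everywhere. Hence, for every interval $I$ of integers,
\begin{equation}\label{smooth}
\Big|\sum_{x\in I}(\psi_j(x)-b(j))\Big|\leq2M+|I|\,e_M(j).
\end{equation}

Now $R_{0,a}R_{0,a+j}$ turns over a block of length $j$ and moves it by $a$. Thus
\[
\langle R_{0,a}\Omega,R_{0,a+j}\Omega\rangle=\psi_j(-a).
\]
Let $M\leq\ell\leq\ell'$. Grouping the pairs $(a,a')$ by their difference and using \eqref{smooth} and \eqref{small}, we find
\[
\Big|\langle A_0^+(\ell)\Omega,A_0^+(\ell')\Omega\rangle-\frac1{\ell\ell'}\sum_{a\leq\ell,\,a'\leq\ell'}b(|a-a'|)\Big|\leq\frac{4M}\ell+8\e_M .
\]
The kernel $b(|a-a'|)$ is positive definite, being the Ces\`aro limit in $y$ of $\langle R_{0,a+y}\Omega,R_{0,a'+y}\Omega\rangle$. So as $\ell,\ell'\to\infty$, the double average tends to the mass $\kappa$ at $0$ of its spectral measure. Hence $A_0^+(\ell)\Omega$ is a Cauchy sequence, and $\|\xi^+\|^2=\kappa$. For $A_0^-$ the argument is the same, with $\psi_j(a)$ in place of $\psi_j(-a)$, and it gives the same $\kappa$.
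\end{proof}

From now on $\ell$ tends to infinity along a sequence for which all the limits
\[
a_{ij}=\lim\phi\big(A_0^-(\ell)^iA_0^+(\ell)^j\big)
\]
exist. Then $a_{20}=a_{02}=\kappa$, the number $a_{11}=\langle\xi^-,\xi^+\rangle$ is real, and $a_{0j}=\int t^jd\eta$ for a probability measure $\eta$ on $[-1,1]$.

\subsection{Diagrams}
Cut the line at integers $q_1<\dots<q_s$ into arcs $0,1,\dots,s$. Denote the left and right ends of arc $i$ by $t_i$ and $h_i$; the two infinite arcs have one end each. We call $0\,1\cdots s$ the \emph{lower arrangement}. An \emph{upper arrangement} is obtained by permuting the finite arcs and turning some of them over, which we indicate by a bar.

Each arrangement matches the $2s$ ends in pairs, called its \emph{cuts}. The two matchings have a type $\nu$, and a cycle of their union has \emph{size} $k$ if it contains $k$ lower cuts.

\begin{defn}
A \emph{diagram} is an upper arrangement together with a finite number of dots placed on the ends. The positions $q_i$ are not part of the diagram.
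\end{defn}

Given the positions, let $g\in G$ carry the upper arrangement to the lower one. Let $D$ be the product of one factor $A^+_{q_i}(\ell)$ for each dot on $t_i$ and one factor $A^-_{q_i}(\ell)$ for each dot on $h_{i-1}$. When all arcs are longer than $2\ell$, these factors commute, and $g^{-1}Dg$ is the corresponding product for the upper arrangement.

Let $Q$ be a product of $s$ disjoint compact intervals of positive length, in increasing order. Let $E(\ell,L,Q)$ be the average of $\phi(Dg)$ over the integer points $(q_1,\dots,q_s)\in LQ$.

\begin{defn}
The diagram has \emph{value} $c$ if
\[
\lim_{\ell}\,\sup_Q\,\limsup_{L\to\infty}|E(\ell,L,Q)-c|=0 .
\]
\end{defn}

The diagram without cuts has value $1$. Let $\nu\vdash s$ have no part equal to $1$. An element of $B_{L-1}$ of type $\nu$ is determined by $s$ positions in $[0,L-1]$ and a dotless diagram of type $\nu$. Exhausting the set of positions by boxes, we deduce from \eqref{mom} that
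\begin{equation}\label{mom2}
\int p_\nu\,d\Lambda_\phi=\frac1{M_{\nu,s}}\sum_\Delta\val(\Delta).
\end{equation}
The sum is over these dotless diagrams, and the formula holds whenever they all have values.

\begin{lem}\label{rules}
Values obey the following rules.
\begin{enumerate}
\item[(a)] Suppose that a cut of $\Delta$ is common to both arrangements, with $i$ dots on its left and $j$ on its right in the lower one. Erase it to obtain $\Delta'$. If $\Delta'$ has value $c$, then $\Delta$ has value $a_{ij}c$. The converse holds if $a_{ij}\neq0$.
\item[(b)] Suppose that an end at the upper cut $p$ carries a dot. Remove this dot. Choose an arc lying on the same side of $p$ as this end, and subdivide it at a new point $q$. Reflect the part of the upper arrangement between $p$ and $q$. The new diagram has value $c$ if and only if the old one does.
\item[(c)] If $\xi^-=\epsilon\xi^+$ with $\epsilon=\pm1$, then moving a dot across a cut of either arrangement multiplies the value by $\epsilon$.
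\end{enumerate}
\end{lem}

\begin{proof}
(a) Write $\phi(Dg)=\langle D_q\Omega,D'g\Omega\rangle$, where $D_q$ collects the dots at the common cut $q$. The vector $D'g\Omega$ does not depend on $q$. By the mean ergodic theorem, the average of $D_q\Omega=U^qD_0\Omega$ over a long interval tends to $\phi(D_0)\Omega$.

(b) Let $D$ be the product of the remaining dots. The old diagram gives $\langle g^{-1}D\Omega,A_p^\pm(\ell)\Omega\rangle$. The new one gives $\langle g^{-1}D\Omega,R\Omega\rangle$, where $R$ is the reflection between $p$ and $q$. Fix all positions except that of $q$. Then $|q-p|=O(L)$ runs through an interval of length proportional to $L$. By Lemma \ref{conv}, the average of $R\Omega$ is $U^p\xi^\pm+o(1)$, uniformly in the other positions. So the two averages differ by at most $\|A_0^\pm(\ell)\Omega-\xi^\pm\|+o(1)$.

(c) The factor of any dot can be made to act directly on either copy of $\Omega$ in $\langle\Omega,Dg\Omega\rangle$, and $(A_p^-(\ell)-\epsilon A_p^+(\ell))\Omega$ tends to $0$ uniformly in $p$.
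\end{proof}

We call move (b) an \emph{expansion} and its inverse a \emph{contraction}. A dotless lower cut $i|i+1$ can be contracted whenever exactly one of the arcs $i,i+1$ is barred. Indeed, its two ends then face the same way in the upper arrangement, and the reflection between their upper cuts brings them together. The new dot appears on the inner side of the other extremity of the reflected interval.

Define the \emph{weight} of a cycle as its size minus one, plus the number of its dots. A contraction lowers $\|\nu\|$ by one. Moves (b) and (c) preserve the weight of every cycle.

\begin{lem}\label{sign}
If $\kappa>0$, then $\xi^-=\epsilon\xi^+$ with $\epsilon=\pm1$.
\end{lem}

\begin{proof}
Start from $0\,3\,1\,2\,4\,5$, with $4\,5$ regarded as one arc and with two dots on $t_2$. Expand one dot, creating the cut $4|5$. Then contract $2|3$, $0|1$ and $4|5$:
\[
0\,3\,1\,\bar4\,\bar2\,5\ \to\ 0\,4\,\bar1\,\bar3\,\bar2\,5\ \to\ 0\,1\,\bar4\,\bar3\,\bar2\,5\ \to\ 0\,1\,2\,3\,4\,5 .
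\]
The new dots fall on $t_4,t_4,t_2$. By rule (a) the value is $\kappa^2$.

Next start from $0\,3\,4\,1\,2\,5$, with $3\,4$ regarded as one arc and with two dots on $h_1$. Expand one dot, creating the cut $3|4$. Then contract $0|1$, $4|5$ and $3|4$:
\[
0\,3\,\bar1\,\bar4\,2\,5\ \to\ 0\,1\,\bar3\,\bar4\,2\,5\ \to\ 0\,1\,\bar3\,\bar2\,4\,5\ \to\ 0\,1\,2\,3\,4\,5 .
\]
The new dots fall on $t_3,h_2,t_2$, and the value is $a_{11}^2$.

In both starting diagrams, erasing the cut $1|2$ gives the dotless diagram $0\,2\,1\,3$ and the factor $\kappa$. Hence $a_{11}^2=\kappa^2$. This is the case of equality in the Cauchy-Schwarz inequality for $\xi^-$ and $\xi^+$.
\end{proof}

\begin{lem}\label{product}
Suppose that $\kappa>0$. A diagram whose cycles have weights $w_1,w_2,\dots$ has value $\pm\prod_ia_{0w_i}$. If $\epsilon=1$, the sign is $+$. If $\epsilon=-1$, then $a_{0w}=0$ for odd $w$.
\end{lem}

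\begin{proof}
We use induction on $\|\nu\|$. If $\|\nu\|=0$, apply rules (c) and (a).

Suppose that some arc is barred. Since arc $0$ is not, some lower cut joins a barred arc to an unbarred one. This is not an upper cut, so by rule (c) its dots can be moved away across upper cuts. Contract it and apply the induction hypothesis.

Suppose that no arc is barred and $\|\nu\|>0$. Choose a lower cut $C$ that is not an upper cut. Let $Y$ be the arc on the left of $C$, and let $Z$ be the arc that follows $Y$ in the upper arrangement. Subdivide $Y=Y'y$ and put two dots on the left end of $y$. This adds a cycle of weight $2$. As $a_{02}=\kappa\neq0$, rule (a) shows that it suffices to treat the new diagram.

Expand one of the two dots to a point that subdivides $Z=zZ'$. The upper arrangement now contains $Y'\,\bar z\,\bar y\,Z'$, and $\|\nu\|$ has increased by one. Since $y$ is barred and its lower neighbour across $C$ is not, we can clear $C$ of dots and contract it. The reflected interval has one extremity between $\bar z$ and $\bar y$, so one of these two arcs stays barred. We are back at the original $\|\nu\|$ with a barred arc, and the preceding case applies.

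Only rule (c) produces signs, which proves the first two assertions. For the last, put $w-1$ dots on $t_1$ in the diagram $0\,\bar1\,2$. Contracting $1|2$ gives the value $a_{0w}$. Alternatively, move each dot across two cuts to $h_1$ and contract $0|1$. This gives $a_{w0}=\epsilon^wa_{0w}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{dich}]
Consider a dotless diagram with $\|\nu\|$ odd. It has a barred arc. Otherwise $\nu$ would be the cycle type of the quotient of two $s$-cycles, which is an even permutation.

If $\kappa=0$, one contraction produces a diagram with a single dot, for which $|\phi(Dg)|\leq\|A_0^\pm(\ell)\Omega\|\to0$. If $\kappa>0$ and $\epsilon=-1$, some cycle has odd weight, and the value is again $0$ by Lemma \ref{product}. In both cases \eqref{mom2} gives (1).

If $\kappa>0$ and $\epsilon=1$, every dotless diagram of any type $\nu$ has value $p_\nu(\eta)$. Comparing \eqref{mom2} for $\phi$ and for the constant state gives (2).
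\end{proof}

\section{The Amitsur-Levitzki theorem for the symplectic involution}

\begin{thm}\label{symp}
One has $\lim_{n\to\infty}d_s(2n)/n=4$.
\end{thm}

\begin{proof}
The classical theorem gives $d_s(2n)\leq4n$. Suppose that the lower limit is less than $4$, and take $\phi$ and $r>1/4$ as in Proposition \ref{state}. Then $\alpha_1\geq r$ on the support of $\Lambda_\phi$. In other words,
\begin{equation}\label{atom}
\text{every }\mk\in\supp\Lambda_\phi\text{ has an atom at a point greater than }1/4 .
\end{equation}
By the Stone-Weierstrass theorem, a measure on the space of probability measures on $[-1,1]$ is determined by the integrals of the $p_\nu$. We examine the two cases of Theorem \ref{dich}.

In case (1), $\Lambda_\phi$ is invariant under the reflection $\mk\mapsto\check\mk$ induced by $t\mapsto-t$. Take $\mk$ in the support, so that $\check\mk$ is in the support too. By \eqref{atom}, each of them has an atom at a point less than $-1/4$. Both belong to $\Tc$, so these atoms have mass greater than $1/2$. Thus $\mk$ gives mass greater than $1/2$ to each open half-line, which is absurd.

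In case (2), $\Lambda_\phi$ is the image of $\Lambda_1$ under multiplicative convolution with $\eta$, which is a continuous map. By Lemma \ref{corners}, its support contains $\eta$ and the image $\eta'$ of $\eta$ under $t\mapsto-t/2$. Since $\eta\in\Tc$, it is supported in $[-1/2,1]$. So $\eta'$ is supported in $[-1/2,1/4]$, contrary to \eqref{atom}.
\end{proof}

This completes the proof of the main theorem. The table of the introduction follows from Theorems \ref{low} and \ref{symp}, Proposition \ref{hill}, and the identities of \cite{AL,Row,GPU,Sa}.

\begin{cor}\label{cor}
There is a function $k(d)=d+o(d)$ with the following property. Every semiprime algebra with involution over a field of characteristic zero that has a nonzero $*$-identity of degree $d$ satisfies $I_{k(d)}$.
\end{cor}

\begin{proof}
Let $k(d)=2n$, where $n$ is the largest size for which $M_n$ has a $*$-identity of degree at most $d$ for one of the two involutions. Then $n\geq\lfloor d/2\rfloor$, and $k(d)=d+o(d)$ by the main theorem.

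Let $R$ be such an algebra. We may take its identity $f$ multilinear, with a nonzero star-free part $F$. By \cite{Am}, $R$ is a PI-algebra, and it suffices to bound by $n$ the PI-degree of each prime quotient $R/P$.

If $P^*\neq P$, substituting elements of $P^*$ in $f$ shows that a nonzero ideal of $R/P$ satisfies $F$. The PI-degree is then at most $d/2$. If $P^*=P$, localize at the nonzero symmetric central elements and extend scalars. By Posner's theorem we obtain either a matrix algebra with one of the two involutions, which satisfies $f$, or a product of two matrix algebras exchanged by $*$, each of which satisfies $F$. In both cases the size is at most $n$.
\end{proof}

\begin{rem}
Three questions are not settled here. For odd $n$ we do not decide between $2n-3$ and $2n-2$ for $d_t(n)$. The proof of Theorem \ref{symp} uses compactness and gives no explicit error term; we expect $2n-d_s(n)$ to be bounded. Finally, our bounds for $\gl(p,q)$ agree asymptotically when $q=o(p)$, but they remain a factor of about two apart for $p=q$.
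\end{rem}

\end{document}
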